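\documentclass[leqno,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\CO}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddb}{i\partial\bar\partial}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title{Stable fibrations without geodesic--Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feng, Liu and Wan asked whether every nonlinear polystable polarized
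fibration carries a geodesic--Einstein metric. We construct stable
counterexamples for all positive dimensions of the base and the fiber.
In dimension two, the total space can be a product of curves or a
Kodaira fibration, and the Donaldson type functional can be bounded
below. Our basic example violates an inequality of Arakelov type, so
none of its deformations has a geodesic--Einstein metric. On the same
example, long-time existence fails for the geodesic--Einstein flow.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $(M,\omega)$ be a compact K\"ahler manifold of dimension $m$, let
$f:X\to M$ be a proper holomorphic submersion with connected fibers of
dimension $n$, and let $L$ be an $f$-ample line bundle. We call
$(X/M,L)$ a \emph{polarized fibration}. A smooth metric $e^{-\phi}$ on
$L$ is \emph{admissible} if $\ddb\phi$ is positive on each fiber. The
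horizontal part $c(\phi)$ of $\ddb\phi$ is then called the geodesic
curvature, and $\phi$ is \emph{geodesic--Einstein} if
\[
 \tr_\omega c(\phi)=\lambda
\]
for a constant $\lambda$. Over a curve, this is the
Wess--Zumino--Witten equation considered by Donaldson \cite{Do99}.

An irreducible subvariety $Y\subset X$ of dimension $m+k$ with
$f(Y)=M$ has slope
\[
 \mu(Y)=\frac{c_1(L)^{k+1}[\omega]^{m-1}\cdot Y}
             {(k+1)\,c_1(L)^{k}[\omega]^{m}\cdot Y}.
\]
The constant $\lambda$ is necessarily $2\pi m\,\mu(X)$. We say that
$(X/M,L)$ is \emph{stable} if $\mu(Y)>\mu(X)$ for every such
$Y\ne X$. This implies nonlinear stability in the sense of Feng, Liu
and Wan \cite{FLW}, which tests only the subvarieties that are smooth
over $M$ outside codimension two. It therefore also implies their
nonlinear polystability.

Feng, Liu and Wan proved that a fibration with a geodesic--Einstein
metric is nonlinear polystable, and they asked whether the converse
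holds \cite[Theorem~0.2 and the paragraph following it]{FLW}.
A positive answer would be the analogue for fibrations of the theorem
of Narasimhan--Seshadri, Donaldson and Uhlenbeck--Yau
\cite{NS65,Do85,UY86}. We show that the answer is negative.

\begin{maintheorem}\label{thm:A}
Let $(M,\omega)$ be a compact K\"ahler manifold with a surjective
holomorphic map to a curve of genus two. For every $n\ge1$, there is a
stable polarized fibration $(X/M,L)$ of relative dimension $n$ that has
no geodesic--Einstein metric.
\end{maintheorem}

Products of a curve of genus two with projective spaces give bases of
every dimension. In all our examples, $L$ has a unique continuous
semipositive metric up to scaling. This metric is smooth, but its
curvature degenerates in a vertical direction along a divisor.

The construction begins with Mumford's ruled surface $\BP(E)$, where
$E$ is a flat bundle with dense holonomy in $SU(2)$
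\cite[Chapter~I, Example~10.6]{Ha70}. Stability passes to finite
covers of $\BP(E)$, whereas the maximum principle excludes a
geodesic--Einstein metric on a ramified cover. The cover must also be
smooth over the base. We obtain such a cover from the curve of
degree-one quotients of $E$, which goes back to Narasimhan and Ramanan
\cite{NR69}.

Over a curve, the failure can be read from intersection numbers. Write
$X_b$ for a fiber, $L_b$ for the restriction of $L$ to it, and
\[
 L^\circ=L-\frac{L^{n+1}}{(n+1)L_b^n}\,[X_b].
\]

\begin{maintheorem}\label{thm:B}
Let $B$ be a curve of genus $g$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $(X/B,L)$ has a geodesic--Einstein metric, then
\[
 0\le K_{X/B}\cdot(L^\circ)^n\le n\max(g-1,0)\,L_b^n.
\]
\item If $g=2$, there are a curve $C$ and a line bundle $L$ on
$X=B\times C$ such that $(X/B,L)$ is stable and violates the upper
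bound. No deformation of this polarized fibration has a
geodesic--Einstein metric.
\end{enumerate}
\end{maintheorem}

Part (i) is an integrated form of Burns's curvature estimate for
Monge--Amp\`ere foliations \cite{Bu82}, which Wan and Wang developed
for fibrations \cite{WW}. We include a short proof. The new assertion
is part (ii).

In analogy with Donaldson's heat flow, Wan \cite{Wan} introduced the
\emph{geodesic--Einstein flow}
\[
 \frac{\partial\phi_t}{\partial t}=\tr_\omega c(\phi_t)-2\pi m\,\mu(X)
\]
on admissible metrics. Assuming long-time existence, he deduced
semistability from a lower bound for the Donaldson type functional of
\cite{FLW}. Long-time existence can fail even when the fibration is
stable and the functional is bounded below.

\begin{maintheorem}\label{thm:C}
The example in Theorem~\ref{thm:B}\textup{(ii)} can be chosen with an
involution $\tau$ of $(X/B,L)$ such that no smooth solution of the
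geodesic--Einstein flow with $\tau$-invariant initial metric exists for
all $t\ge0$. If $B$ is defined over $\overline{\BQ}$, it can also be
chosen so that the Donaldson type functional is bounded below.
\end{maintheorem}

The proof follows the second-order jet of the metric along a section
fixed by $\tau$, and it gives an explicit bound for the existence time.
Lempert and Vivas used jets at a fixed point of an involution to
obstruct smooth geodesics of K\"ahler metrics \cite{LV13}. Their
result, like the earlier one of Donaldson \cite{Do02}, concerns a
Dirichlet problem with specially chosen boundary values. On a compact
base, Finski \cite{Fi} computed the infimum of the $L^1$ error in the
Wess--Zumino--Witten equation in terms of Harder--Narasimhan slopes.
Our results concern exact solutions.

\paragraph*{Notation and conventions.}
All manifolds are complex and connected, and curves are smooth and
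projective unless stated otherwise. We identify a metric with its local
weights $\phi$, so that $\ddb\phi$ represents $2\pi c_1(L)$. A real
$(1,1)$-form $\alpha$ is also regarded as a Hermitian form, with value
$\alpha(\xi)$ on a tangent vector $\xi$. We omit $f^*$ for forms on the
base. The projective bundle $\BP(E)$ parametrizes rank-one quotients.

\section{Finite covers of flat fibrations}\label{sec:covers}

We prove that a finite cover of a flat fibration with dense leaves is
always stable, and that it has a geodesic--Einstein metric only if it
is unramified.

\subsection{Geodesic curvature}

Let $\phi$ be an admissible metric and put $\alpha=\ddb\phi$. At a
point $x\in X$, every $\xi\in T_{f(x)}M$ has a unique lift $\xi^H$ that
is $\alpha$-orthogonal to the fiber. By definition,
$c(\phi)(\xi)=\alpha(\xi^H)$. For a vertical vector $v$ we have
$\alpha(\xi^H+v)=c(\phi)(\xi)+\alpha(v)$, and therefore
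\begin{equation}\label{eq:min}
 c(\phi)(\xi)=\min\{\alpha(\widetilde\xi\,):df(\widetilde\xi\,)=\xi\}.
\end{equation}
Splitting $\alpha$ into its horizontal and vertical parts also gives
\begin{equation}\label{eq:trace}
 m\,\alpha^{n+1}\wedge\omega^{m-1}
 =(n+1)\,\tr_\omega c(\phi)\;\alpha^n\wedge\omega^m.
\end{equation}
Both formulas are pointwise, so they hold for submersions that are not
proper. Integrating \eqref{eq:trace} gives $\lambda=2\pi m\,\mu(X)$ for
a geodesic--Einstein metric.

\subsection{Stability}\label{ss:stability}

Let $F$ be a projective manifold with a positively curved Hermitian
line bundle. Suppose that $\pi_1(M)$ acts holomorphically on $F$ and on
the bundle, preserving the metric, and that \emph{every orbit in $F$ is
dense}. Let $\widetilde M$ be the universal cover of $M$ and put
\[
 P=(\widetilde M\times F)/\pi_1(M).
\]
The Hermitian bundle descends to a line bundle $L_P$ on $P$ with an
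admissible metric $\phi_P$. The images of the manifolds
$\widetilde M\times\{y\}$ are called \emph{leaves}. The form
$\alpha_P=\ddb\phi_P$ is semipositive, and its kernel is the tangent
space to the leaves. Every leaf is dense in $P$. By analytic
continuation along a leaf, a proper closed analytic subset of $P$
contains no nonempty open piece of a leaf.

For the rest of this section, let $f:X\to M$ be a proper submersion
with connected fibers, and let $p:X\to P$ be a finite surjective
holomorphic map over $M$. We put
\[
 L=p^*L_P,\qquad \phi_*=p^*\phi_P.
\]
The bundle $L$ is $f$-ample because $p$ is finite.

\begin{prop}\label{prop:stable}
The polarized fibration $(X/M,L)$ is stable, and $\mu(X)=0$.
\end{prop}
\begin{proof}
Since $\alpha_P^{n+1}=0$, we have $\mu(X)=0$. Let $Y\subsetneq X$ be an
irreducible subvariety of dimension $m+k$ with $f(Y)=M$, and put
$Z=p(Y)$. Then $Z$ has dimension $m+k$, so $Z\ne P$. The denominator of
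$\mu(Y)$ is positive, and its numerator is a positive multiple of
\[
 \int_Z\alpha_P^{k+1}\wedge\omega^{m-1}.
\]
The integrand is nonnegative. Suppose that it vanishes identically.

Let $Z^\circ$ be the nonempty open subset where $Z$ is smooth and
submersive over $M$. The restriction of $\phi_P$ to $Z^\circ$ is
admissible, and its geodesic curvature is semipositive by
\eqref{eq:min}. Its trace vanishes by \eqref{eq:trace}, so it is zero.
Hence, at every point of $Z^\circ$, each tangent vector of $M$ has a
lift that is tangent to $Z^\circ$ and lies in $\ker\alpha_P$. The
leaves are thus tangent to $Z^\circ$ everywhere, and $Z$ contains an
open piece of a leaf. This contradicts $Z\ne P$. We conclude that
$\mu(Y)>0$.
\end{proof}

\subsection{Rigidity of metrics}

Let $D\subsetneq P$ be the branch locus of $p$. A local holomorphic
section $\sigma$ of $f$ will be called \emph{flat} if $p\circ\sigma$
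avoids $D$ and is tangent to the leaves. Such a section satisfies
$\sigma^*\ddb\phi_*=0$. Subharmonicity on $M$ and $\widetilde M$ refers
to the Laplacian $\tr_\omega\ddb$.

\begin{lem}\label{lem:rigid}
Let $u$ be a continuous real function on $X$ such that $u\circ\sigma$
is subharmonic for every flat local section $\sigma$. Then $u$ is
constant.
\end{lem}
\begin{proof}
Let $d$ be the degree of $p$. For $1\le k\le d$, we define
\[
 U_k(y)=\sum_{x\in p^{-1}(y)}e^{ku(x)},\qquad y\in P,
\]
counting each point with the local degree of $p$. These functions are
continuous, since $p$ is a finite map between manifolds of the same
dimension.

Let $j:\widetilde M\to P$ parametrize a leaf. The set $j^{-1}(D)$ is a
proper analytic subset of $\widetilde M$. On its complement, $j$ has
$d$ local lifts to $X$, and they are flat sections. Hence $U_k\circ j$
is subharmonic there. Proper analytic subsets are removable for
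continuous subharmonic functions, so $U_k\circ j$ is subharmonic on
$\widetilde M$.

We now take the leaf through a maximum point of $U_k$ on the compact
manifold $P$. By the strong maximum principle, $U_k$ is constant on
this leaf. The leaf is dense, so $U_k$ is constant on $P$.

The first $d$ power sums determine an unordered $d$-tuple of numbers.
Thus $e^u$ takes at most $d$ values on $X$. Since $X$ is connected and
$u$ is continuous, $u$ is constant.
\end{proof}

\begin{thm}\label{thm:cover}
The bundle $L$ has a geodesic--Einstein metric if and only if $p$ is
unramified. Every continuous metric on $L$ with plurisubharmonic local
weights differs from $\phi_*$ by a constant.
\end{thm}
\begin{proof}
Suppose that $\phi$ is geodesic--Einstein, and put $u=\phi-\phi_*$.
Proposition~\ref{prop:stable} gives $\lambda=0$. For a flat section
$\sigma$, formula \eqref{eq:min} yields
\[
 \tr_\omega\ddb(u\circ\sigma)=\tr_\omega\sigma^*\ddb\phi
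 \ge\bigl(\tr_\omega c(\phi)\bigr)\circ\sigma=0.
\]
By Lemma~\ref{lem:rigid}, $u$ is constant, so $\phi_*$ is admissible.
This means that $dp$ is injective on vertical vectors. As $p$ commutes
with the submersions to $M$, it is unramified. Conversely, if $p$ is
unramified, then $\phi_*$ is admissible and $c(\phi_*)=0$.

Finally, let $\phi$ have continuous plurisubharmonic weights. The
weights of $\phi_*$ are pluriharmonic along flat sections, so
Lemma~\ref{lem:rigid} applies to $\phi-\phi_*$ again.
\end{proof}

\section{Construction of the examples}\label{sec:examples}

It remains to find ramified covers of $P$ without singular fibers. We
construct one on a product of curves and derive the others from it.

\subsection{A curve of quotients}\label{ss:quotients}

Let $B$ be a curve of genus two. Its fundamental group maps onto a free
group of rank two, so it has representations with dense image in
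$SU(r)$ for every $r\ge1$. We fix such a representation $\rho$ in
$SU(2)$ and let $E$ be the associated holomorphic vector bundle. It is
stable of degree zero \cite{NS65}. With the Fubini--Study metric on
$\CO(1)$, the surface $\BP(E)$ is a flat fibration as in
Section~\ref{ss:stability}.

\begin{prop}\label{prop:quotients}
There are a curve $C_0$ of positive genus and a finite surjective
morphism $p_0:B\times C_0\to\BP(E)$ over $B$ such that
$L_0=p_0^*\CO(1)$ defines a nonconstant morphism
\[
 \nu:C_0\longrightarrow\Pic^1(B),\qquad
 x\longmapsto L_0|_{B\times\{x\}}.
\]
The map $p_0$ is ramified on every fiber over $B$.
\end{prop}
\begin{proof}
\smallskip\noindent\emph{The curve.}
Let $J=\Pic^1(B)$, and let $\mathcal P$ be a Poincar\'e bundle on
$B\times J$. Every $N\in J$ satisfies $\chi(E^\vee\otimes N)=0$. The
derived direct image of $E^\vee\otimes\mathcal P$ on $J$ is therefore
represented by a map between vector bundles of equal rank. The
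determinant of this map vanishes exactly on
\[
 \Theta_E=\{N\in J:\operatorname{Hom}(E,N)\ne0\}.
\]
By Grothendieck--Riemann--Roch, the determinant is a section of a line
bundle whose class is twice the theta class. This line bundle is
nontrivial, so $\Theta_E$ contains an irreducible, possibly singular,
curve. We let $\nu:C_0\to J$ be its normalization. A nonconstant map to
an abelian variety forces $C_0$ to have positive genus.

\smallskip\noindent\emph{The morphism.}
On $B\times C_0$, the bundle $E^\vee\otimes(1\times\nu)^*\mathcal P$
has a nonzero section over the generic point of $C_0$. We twist
$(1\times\nu)^*\mathcal P$ by a divisor from $C_0$ to cancel the poles
and zeros of this section along the curves $B\times\{x\}$. We obtain a
line bundle $L_0$ and a homomorphism
\[
 \operatorname{pr}_B^*E\longrightarrow L_0
\]
that is nonzero on each $B\times\{x\}$. There its image has positive
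degree, by stability of $E$, and lies in a line bundle of degree one.
The homomorphism is therefore surjective. It defines $p_0$, with
$p_0^*\CO(1)=L_0$.

The degree $e$ of $p_0$ on $\{b\}\times C_0$ is independent of $b$. If
$e=0$, then $p_0$ factors through $B$ and $\nu$ is constant. Hence
$e>0$, and $p_0$ is finite and surjective. On each fiber it maps a
curve of positive genus onto $\BP^1$, so it is ramified.
\end{proof}

\subsection{Higher dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $M\to B$ be a surjection onto a curve of genus two. We choose
$\rho':\pi_1(B)\to SU(n)$ with dense image. When $n=2$, we also require
that $\rho'$ and $\rho$ are not conjugate in $PU(2)$. This is possible
because there are infinitely many conjugacy classes of dense
representations. For $n\ge2$ the group $PU(n)$ is simple, and every
continuous automorphism of $PU(2)$ is inner. Goursat's lemma then shows
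that $(\rho,\rho')$ has dense image in $PU(2)\times PU(n)$. For $n=1$
this is immediate.

The image of $\pi_1(M)$ has finite index in $\pi_1(B)$. Otherwise,
$M\to B$ would lift to a nonconstant holomorphic map from $M$ to a
noncompact Riemann surface. A subgroup of finite index in a dense
subgroup of a connected group is again dense. Consequently all orbits
of $\pi_1(M)$ in $F=\BP^1\times\BP^{n-1}$ are dense.

Let $E'$ be the flat bundle of $\rho'$, and put
\[
 P=M\times_B\BP(E)\times_B\BP(E'),\qquad
 X=\bigl(M\times_B\BP(E')\bigr)\times C_0.
\]
We take $L_P=\CO(1,1)$. The projection $X\to M$ is a submersion with
fiber $\BP^{n-1}\times C_0$, and $p_0$ induces a finite ramified
surjection $p:X\to P$. By Proposition~\ref{prop:stable}, the polarized
fibration $(X/M,p^*L_P)$ is stable. By Theorem~\ref{thm:cover}, it has
no geodesic--Einstein metric.
\end{proof}

\subsection{Examples on surfaces}\label{ss:surfaces}

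\subsubsection*{A product with an involution}

We retain the notation of Section~\ref{ss:quotients}. Fix an integer
$k>e$ and a point $x_0\in C_0$ with $d\nu(x_0)\ne0$. Let
$\pi:C\to C_0$ be a double cover with $2k$ branch points, one of which
is $x_0$. We put
\begin{equation}\label{eq:example}
 X=B\times C,\qquad L=(1\times\pi)^*L_0.
\end{equation}
The covering involution $\tau$ acts on $(X/B,L)$. Since $X$ is a finite
ramified cover of $\BP(E)$, this polarized fibration is stable and has
no geodesic--Einstein metric. The bundle $L$ is nef, with $L^2=0$.

For the next proposition we use the following result of Zhang
\cite[Corollary~2.3.3 and \S2.2]{Zh26}. Suppose that a polarized
fibration over a curve is defined over $\overline{\BQ}$, and that $L$
is nef with $L^{n+1}=0$. Then the Donaldson type functional of
\cite{FLW} is bounded below on admissible metrics.

\begin{prop}\label{prop:bounded}
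If $B$ is defined over $\overline{\BQ}$, then \eqref{eq:example} can be
chosen so that its Donaldson type functional is bounded below.
\end{prop}
\begin{proof}
By the classification of closed subgroups of $SU(2)$, a subgroup fails
to be dense exactly when it fixes a unit vector in
$\operatorname{Sym}^j\BC^2$ for some $1\le j\le12$. Having dense image
is thus an open condition on $\rho$. Under the Narasimhan--Seshadri
homeomorphism, it defines a nonempty open subset, for the complex
topology, of the moduli space of stable rank-two bundles with trivial
determinant. This subset contains a $\overline{\BQ}$-point, so we may
take $E$ over $\overline{\BQ}$. Proposition~\ref{prop:quotients} and
the construction of $\pi$ can then be carried out over
$\overline{\BQ}$, and Zhang's result applies.
\end{proof}

\subsubsection*{Kodaira fibrations}

The fibers in a counterexample can also vary in moduli.

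\begin{prop}\label{prop:kodaira}
There is a non-isotrivial smooth family of curves over a curve, with a
stable polarization that has no geodesic--Einstein metric.
\end{prop}
\begin{proof}
The curve $C$ in \eqref{eq:example} has genus at least two. Let
$C_1\to C$ be a connected \'etale double cover, with involution
$\iota$. Choose a curve $B_1$ with nonconstant maps $B_1\to B$ and
$\psi:B_1\to C_1$. The graphs of $\psi$ and $\iota\psi$ are disjoint.
After replacing $B_1$ by a finite cover, there is a double cover
$X_1\to B_1\times C_1$ branched exactly along them. The family
$X_1\to B_1$ is smooth and non-isotrivial; this is the construction of
Kodaira and Atiyah \cite{Ko67,At69}.

The surface $X_1$ is a finite ramified cover of $B_1\times_B\BP(E)$.
The latter has dense leaves, as in the proof of Theorem~\ref{thm:A}.
Proposition~\ref{prop:stable} and Theorem~\ref{thm:cover} apply to the
pullback of $\CO(1)$.
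\end{proof}

\section{Obstructions over curves}\label{sec:obstructions}

We prove Theorems~\ref{thm:B} and~\ref{thm:C} for the example
\eqref{eq:example}. The first proof uses the Schwarz lemma along the
leaves of a solution. The second uses a quantity that decreases at a
definite rate along the flow.

\subsection{An inequality of Arakelov type}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\smallskip\noindent\emph{The foliation.}
Let $\phi$ be geodesic--Einstein over a curve $B$, and put
$\alpha=\ddb\phi-\lambda\omega$. This is a closed semipositive form of
rank $n$ in the class $2\pi c_1(L^\circ)$, positive on the fibers. Its
kernel is an integrable complex line field transverse to the fibers.
Parallel transport from a fiber $X_o$ gives diffeomorphisms
\[
 \Phi_s:X_o\longrightarrow X_s,\qquad s\in\widetilde B,
\]
that preserve the restrictions of $\alpha$. For fixed $x\in X_o$, the
map $s\mapsto\Phi_s(x)$ is holomorphic and parametrizes a leaf.

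Fix $x$ and put $V=T_x^*X_o\otimes_{\mathbb R}\BC$. The symplectic form
$\alpha|_{X_o}$ induces a Hermitian form of signature $(n,n)$ on $V$,
which is positive on each subspace
\[
 W_s=\Phi_s^*\,\Omega^{1,0}_{X_s,\Phi_s(x)}\subset V.
\]
If $z^1,\ldots,z^n$ are holomorphic fiber coordinates on $X$, the
functions $z^j\circ\Phi_s$ depend holomorphically on $s$. So do their
differentials at $x$. Thus the $W_s$ form a holomorphic subbundle of
$\widetilde B\times V$. It is isomorphic, as a Hermitian holomorphic
bundle, to the pullback of $\Omega^1_{X/B}$ to the leaf, with the
metric induced by $\alpha$.

\smallskip\noindent\emph{The curvature bound.}
Fix $s_0\in\widetilde B$ and an orthonormal basis $(v_j)$ of
$W_{s_0}$. By positivity, each $W_s$ has a unique basis of the form
$v_j+\sum_l Z_{jl}(s)\bar v_l$. The matrix $Z$ is holomorphic on
$\widetilde B$ and vanishes at $s_0$. The Gram matrix of this basis is
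$I-ZZ^*$, so $Z$ has operator norm less than one. At $s_0$, the Chern
form of $K_{X/B}$ along the leaf is
\begin{equation}\label{eq:leaf-curvature}
 -\frac{1}{2\pi}\ddb\log\det(I-ZZ^*)
 =\frac{i}{2\pi}\tr(Z'Z'^*)\,ds\wedge d\bar s\ge0.
\end{equation}

If $g\le1$, then $Z$ is constant by Liouville's theorem, and
\eqref{eq:leaf-curvature} vanishes. If $g\ge2$, we identify
$\widetilde B$ with the unit disk and $s_0$ with the origin. Cauchy's
estimate gives $\|Z'(0)\|\le1$, so the trace is at most $n$. The Chern
form of $K_B$ for the Poincar\'e metric is
$\frac{i}{\pi}ds\wedge d\bar s$ at the origin. Hence, along every leaf,
\[
 0\le c_1(K_{X/B})\le\frac n2\,c_1(K_B).
\]
The product of a $(1,1)$-form with $\alpha^n$ depends only on its
restriction to $\ker\alpha$. Multiplying by $(\alpha/2\pi)^n$ and
integrating proves (i).

\smallskip\noindent\emph{The example.}
For \eqref{eq:example}, we have $L^\circ=L$ and $\deg L_b=2e$. The
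bundle $L$ has degree one on each $B\times\{x\}$. By the
Riemann--Hurwitz formula,
\[
 K_{X/B}\cdot L=2g(C)-2=2(2g(C_0)-2)+2k>2e=(g(B)-1)\deg L_b.
\]
The upper bound in (i) therefore fails. Both sides are constant under
deformations of the polarized fibration, which proves (ii).
\end{proof}

\subsection{The geodesic--Einstein flow}

Let $(X/B,L)$ be as in \eqref{eq:example}, and let $\omega$ be any
K\"ahler form on $B$. Here $\mu(X)=0$. A \emph{solution on $[0,T)$} is
a family of admissible metrics, smooth on $[0,T)\times X$, with
$\partial_t\phi_t=\tr_\omega c(\phi_t)$.

\begin{lem}\label{lem:unique}
Two solutions on $[0,T)$ with the same initial metric coincide. In
particular, the flow preserves $\tau$-invariance.
\end{lem}
\begin{proof}
Let $\phi_t,\psi_t$ be the solutions, and fix $T'<T$ and $\epsilon>0$.
Suppose that $\phi_t-\psi_t-\epsilon t$ has a positive maximum on
$[0,T']\times X$. At a maximum point we have $t>0$,
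$\partial_t(\phi_t-\psi_t)\ge\epsilon$, and
$\ddb\phi_t\le\ddb\psi_t$. By \eqref{eq:min}, the last inequality gives
$c(\phi_t)\le c(\psi_t)$, which contradicts the flow equation. Letting
$\epsilon\to0$ and exchanging the two solutions proves the first
assertion. For the second, we take $\psi_t=\tau^*\phi_t$.
\end{proof}

We choose coordinates $w$ on $C_0$ centered at $x_0$, and $z$ on $C$,
such that $\pi$ is given by $w=z^2$. We cover $B$ by coordinate disks
$U_j$ and trivialize $L_0$ near each $U_j\times\{x_0\}$. In the
pulled-back frames, the weights of a metric on $L$ satisfy
\[
 \phi_j-\phi_l=\log|g_{jl}(s,z^2)|^2,
\]
where the $g_{jl}(s,w)$ are holomorphic units. The weights of a smooth
$\tau$-invariant metric are even in $z$, so
\begin{equation}\label{eq:jet}
 \phi_j(s,z)=a_j(s)+h(s)|z|^2+q_j(s)z^2
             +\overline{q_j(s)}\,\bar z^2+O(|z|^4).
\end{equation}
Comparing these expansions on overlaps, we see that $h$ is a function
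on all of $B$ and that
\[
 q_j-q_l=\partial_w\log g_{jl}\big|_{w=0}.
\]
The right side is a holomorphic \v Cech cocycle. Up to sign, it
represents the nonzero vector $d\nu(\partial_w)\in H^1(B,\CO_B)$. Hence
the forms $\bar\partial q_j$ glue to a $(0,1)$-form $\beta$ whose
Dolbeault class is nonzero and does not depend on the metric. If
$\beta_0$ is the harmonic form in this class, then
\begin{equation}\label{eq:kappa}
 i\int_B\bar\beta\wedge\beta\ \ge\ \kappa,\qquad
 \kappa:=i\int_B\bar\beta_0\wedge\beta_0>0.
\end{equation}
For an admissible metric, the function $h$ is strictly positive.

\begin{prop}\label{prop:time}
Let $\phi_t$ be a solution on $[0,T)$ with $\tau$-invariant initial
metric, and let $h_0$ be the coefficient $h$ of that metric in
\eqref{eq:jet}. Then
\[
 T\le\frac1{8\kappa}\int_B h_0^2\,\omega.
\]
\end{prop}
\begin{proof}
By Lemma~\ref{lem:unique}, each $\phi_t$ has an expansion
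\eqref{eq:jet}. We omit the index $j$ and write
$\omega=i\gamma\,ds\wedge d\bar s$. The flow equation is
\[
 \gamma\,\partial_t\phi
 =\phi_{s\bar s}-\frac{|\phi_{z\bar s}|^2}{\phi_{z\bar z}},
\]
where
\[
 \phi_{z\bar z}=h+O(|z|^2),\qquad
 \phi_{z\bar s}=h_{\bar s}\,\bar z+2q_{\bar s}\,z+O(|z|^3).
\]
Taking the coefficient of $z\bar z$ gives
\[
 \gamma\,\partial_t h=h_{s\bar s}-\frac{|h_s|^2+4|q_{\bar s}|^2}{h}.
\]
After multiplication by $2h$, this becomes
\[
 \gamma\,\partial_t(h^2)=(h^2)_{s\bar s}-4|h_s|^2-8|q_{\bar s}|^2.
\]
We integrate against $i\,ds\wedge d\bar s$ over $B$. Stokes' theorem
and \eqref{eq:kappa} yield
\[
 \frac{d}{dt}\int_B h^2\,\omega\le-8\kappa.
\]
The integral is positive on $[0,T)$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Invariant admissible metrics exist, since we may average the weights of
any admissible metric under $\tau$. Proposition~\ref{prop:time} bounds
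the existence time for each of them. The assertion about the functional
is Proposition~\ref{prop:bounded}.
\end{proof}

\begin{remark}
The semipositive metric $\phi_*$ is a smooth function of $(s,w)$, so
its coefficient $h$ vanishes. If $\psi$ is invariant and admissible,
then so is $(1-\epsilon)\phi_*+\epsilon\psi$ for $0<\epsilon\le1$.
These metrics converge smoothly to $\phi_*$, and
Proposition~\ref{prop:time} bounds their existence times by
$O(\epsilon^2)$. We do not know whether the flow on \eqref{eq:example}
breaks down for every initial metric, invariant or not.
\end{remark}

\end{document}
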